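\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ovt}{\mathbin{\overline\otimes}}

\begin{document}

\title[Embeddings of ultraproducts]
{Embeddings of ultraproducts, quasi-regular subalgebras, and locally compact groups}
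\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ultraproduct, quasi-regular subalgebra, intertwining, crossed product, locally compact group}
\subjclass[2020]{Primary 46L10; Secondary 22D25, 46L37, 46M07}

\begin{abstract}
Let $\cP$ be a type $\mathrm{II}_1$ ultraproduct of finite factors, embedded in an arbitrary tracial von Neumann algebra $\cM$.
We show that, for every quasi-regular subalgebra $\cB\subseteq\cM$, a corner of $\cP$ can be conjugated into $\cB$ or into $\cB'\cap\cM$.
Consequently, every embedding of $\cP$ into a cocycle crossed product intertwines into the base, and $\cP$ embeds into no compact quantum group algebra of Kac type.
We also show that $\cP$ has no embedding with expectation into the von Neumann algebra of a locally compact group.
These results hold for every subfactor over which $L^2(\cP)$ has fewer than continuum many generators.
\end{abstract}

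\maketitle

\section{Introduction}

Ultraproduct factors resist the usual ways of building a von Neumann algebra from smaller pieces.
Popa \cite{Popa-83} showed that the ultrapower of a type $\mathrm{II}_1$ factor has no Cartan subalgebra.
His method was used to rule out tensor product decompositions by Fang, Ge, and Li \cite{FGL-06} and by Farah and Vaccaro \cite[Proposition~5.5]{FV-25}.
Gao, Kunnawalkam Elayavalli, Patchell, and Tan \cite[Proposition~3.17]{GKEPT-24} ruled out crossed products of diffuse algebras by infinite groups.
Unique factorization theorems for free and tensor products of ultrapowers were obtained recently in \cite{UF-free,UF-tensor}.

Ma \cite[Theorem~1.1]{Ma-26} proved that a subfactor of finite index in a type $\mathrm{II}_1$ ultraproduct cannot even be embedded into $\cL(G)$ when $G$ is a discrete group.
This answered \cite[Problem~39]{KE-26}.
By \cite[Corollary~2.4]{Ma-26}, it is enough that the $L^2$-space of the ultraproduct be countably generated over the subfactor.
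The proof rests on the Fourier basis of $\cL(G)$.
Here we show that the obstruction is much more general.
The group can be replaced by an arbitrary quasi-regular inclusion, and the conclusion then locates the embedded ultraproduct.
The group can also be taken locally compact.

A tracial von Neumann algebra $(\cM,\tau)$ carries a faithful normal tracial state, and is not assumed to be separable.
An \emph{embedding} is a normal injective unital $*$-homomorphism; its target may be a corner $p\cM p$ with $p\ne0$.
For a von Neumann subalgebra $\cB\subseteq\cM$, the \emph{quasi-normalizer} of $\cB$ is the $*$-algebra of all $y\in\cM$ for which there are $x_1,\ldots,x_k\in\cM$ with
\begin{equation*}
\cB y\subseteq\sum_{j=1}^k x_j\cB,\qquad y\cB\subseteq\sum_{j=1}^k\cB x_j.
\end{equation*}
The subalgebra $\cB$ is \emph{quasi-regular} if its quasi-normalizer is weakly dense in $\cM$.
Regular subalgebras are quasi-regular.
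We write $\cQ\prec_{\cM}\cB$ when a corner of $\cQ$ embeds into $\cB$ inside $\cM$ in the sense of Popa \cite{Popa-06}; the definition is recalled in Section~\ref{sec proof}.
Let $\mathfrak c=2^{\aleph_0}$.

\begin{theorem}\label{thm dichotomy}
Let $\cP=\prod_\omega\cM_n$, where $\omega$ is a free ultrafilter on $\mathbb N$ and the $\cM_n$ are finite factors with $\dim_{\mathbb C}\cM_n\to_\omega\infty$.
Let $\cN\subseteq\cP$ be a subfactor such that $L^2(\cP)$ is generated by fewer than $\mathfrak c$ vectors as a right $\cN$-module.
Let $\cB$ be a quasi-regular subalgebra of a tracial von Neumann algebra $\cM$.
Then every embedding $\theta\colon\cN\to p\cM p$ satisfies
\begin{equation*}
\theta(\cN)\prec_{\cM}\cB\qquad\text{or}\qquad\theta(\cN)\prec_{\cM}\cB'\cap\cM.
\end{equation*}
\end{theorem}

The hypothesis on $\cN$ holds for $\cP$ itself and for its subfactors of finite index.
No amenability, factoriality, or irreducibility is required of $\cB$.
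Taking $\cM=\cN$ and $\cB=\cN$ or $\cB=\mathbb C1$ shows that both alternatives are needed.
Taking for $\cB$ a maximal abelian subalgebra of $\cN$ shows that quasi-regularity cannot be omitted.
The cardinal bound is optimal: when the $\cM_n$ are separable, $\mathfrak c$ vectors generate $L^2(\cP)$ over a copy of the hyperfinite factor $\cR$, and $\cR$ has a Cartan subalgebra.

\begin{theorem}\label{thm lc}
Let $\cN$ be as in Theorem~\ref{thm dichotomy}, and let $G$ be any locally compact group.
There is no embedding of $\cN$ into a corner $p\cL(G)p$ whose image is the range of a normal conditional expectation.
\end{theorem}

For discrete $G$ the expectation always exists, and we recover Ma's theorem.
In general it must be assumed.
Indeed, if $A$ is a discrete elementary abelian $2$-group, then $B(\ell^2(A))$ is a direct summand of the von Neumann algebra of the Heisenberg group $(\{\pm1\}\times\widehat A)\rtimes A$, and $A$ can be arbitrarily large.

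Theorem~\ref{thm dichotomy} has the following consequences.

\begin{corollary}\label{cor constructions}
Let $\cN$ be as in Theorem~\ref{thm dichotomy}, and suppose that $\cN$ is embedded in a corner of a tracial von Neumann algebra $\cM$.
\begin{enumerate}
\item[$(1)$] If $\cM=\cD_1\ovt\cD_2$, then $\cN\prec_{\cM}\cD_1\otimes1$ or $\cN\prec_{\cM}1\otimes\cD_2$.
\item[$(2)$] If $\cM=\cB\rtimes_{\sigma,c}G$ for a trace-preserving cocycle action of a discrete group $G$ on a tracial von Neumann algebra $\cB$, then $\cN\prec_{\cM}\cB$.
\item[$(3)$] $\cM$ is not of the form $L^\infty(\mathbb G)$ for a compact quantum group $\mathbb G$ of Kac type.
\end{enumerate}
\end{corollary}

Part $(1)$ is closely related to the tensor factorization theorem of \cite{UF-tensor}, and we claim no priority for it.
It is our route to $(2)$ and $(3)$.
Fern\'andez Quero, Ioana, and Tan \cite{FIT-26} conjectured that some separable type $\mathrm{II}_1$ factor has the first property in the next corollary.

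\begin{corollary}\label{cor normal}
Let $\cN$ be as in Theorem~\ref{thm dichotomy}.
Every regular von Neumann subalgebra of $\cN$ is finite-dimensional or has finite index.
Every irreducible quasi-regular subfactor of $\cN$ has finite index.
\end{corollary}

The method does not need factoriality, and gives a complete answer for relative commutants in ultraproducts.

\begin{corollary}\label{cor commutant}
Let $\cQ$ be a separable von Neumann subalgebra of an ultraproduct $\cP$ of tracial von Neumann algebras along $\omega$.
Then $\cQ'\cap\cP$ embeds into $\cL(G)$ for some discrete group $G$ if and only if it is of type $\mathrm I$.
In particular, for a separable type $\mathrm{II}_1$ factor $\cQ$, the central sequence algebra $\cQ'\cap\cQ^\omega$ has such an embedding if and only if $\cQ$ is not McDuff.
\end{corollary}

We follow the strategy of \cite{Ma-26}: construct a sequence of symmetries that no element of the ambient algebra can permute at infinitely many places, and then permute them in the ultraproduct.
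Lemmas~\ref{lem group} and~\ref{lem shift} and Proposition~\ref{prop saturated} adapt the arguments of that paper.
Our heights generalize the Fourier height of \cite{Ioana-11,IPV-13}, and the inductive use of relative commutants of finite-dimensional algebras goes back to Popa \cite{Popa-81}.
The main new step is in Lemmas~\ref{lem central} and~\ref{lem quasi}.
There, Fourier coefficients are replaced by $\cB$-central vectors in the basic construction, and sums with random signs are replaced by sums of anticommuting symmetries.

We do not settle the question of Chifan, Drimbe, and Ioana \cite[Remark~1.1]{CDI-23}, whether every separable type $\mathrm{II}_1$ factor embeds into a group factor.
As in \cite{Ma-26}, the symmetries to be permuted are chosen after the embedding, and this is where nonseparability is used.

\section{Proofs of the main theorems}\label{sec proof}

Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$.
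A \emph{filtration} of $\cM$ is an increasing sequence $(\cS_k)_{k\geqslant1}$ of subsets of $\cM\cap L^2(\cM)$ such that
\begin{equation*}
\cS_k^*=\cS_k,\qquad \cS_k\cS_l\subseteq\cS_{kl},
\end{equation*}
and such that $\bigcup_k\cS_k$ is a $*$-algebra which is weakly dense in $\cM$ and $\|\cdot\|_2$-dense in $L^2(\cM)$.
The associated \emph{heights} of $x\in\cM\cap L^2(\cM)$ are
\begin{equation*}
h_k(x)=\sup_{y\in\cS_k}|\tau(xy)|.
\end{equation*}

Let $p\ne0$ be a projection with $\tau(p)\leqslant1$, and let $\cQ\subseteq p\cM p$ be a von Neumann subalgebra with unit $p$.
A \emph{symmetry} of $\cQ$ is an element $s=s^*\in\cQ$ with $s^2=p$.
A \emph{Pauli pair} is a pair $(s,r)$ of symmetries with $sr=-rs$.
By a \emph{matrix subalgebra} of $\cQ$ we mean a copy of some $M_d(\mathbb C)$ with unit $p$.
Thus $n$ mutually commuting Pauli pairs generate a matrix subalgebra $M_2(\mathbb C)^{\otimes n}$.
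We call $\cQ$ \emph{spread} if, for every matrix subalgebra $\cF\subseteq\cQ$, every $k$, and every $\varepsilon>0$, there is a Pauli pair $(s,r)$ in $\cF'\cap\cQ$ with $h_k(s)<\varepsilon$.

We shall see that a counterexample to either theorem would give a spread copy of $\cN$, and that no such copy exists.

\subsection{Quasi-regular subalgebras}

In this subsection $\tau$ is a state.
For a von Neumann subalgebra $\cD\subseteq\cM$, let $E_{\cD}$ be the trace-preserving expectation and let $\langle\cM,e_{\cD}\rangle$ be the basic construction.
Its trace satisfies $\Tr(xe_{\cD}y)=\tau(xy)$, the span of $\cM e_{\cD}\cM$ is dense in its $L^2$-space, and $e_{\cD}\langle\cM,e_{\cD}\rangle e_{\cD}=\cD e_{\cD}$.
We say that a bounded net $(x_i)$ in $\cM$ \emph{escapes} $\cD$ if
\begin{equation*}
\|E_{\cD}(ax_ib)\|_2\to0\qquad(a,b\in\cM).
\end{equation*}
This property is preserved by sums, adjoints, and multiplication by fixed elements of $\cM$.

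By Popa's theorem \cite[Theorem~2.1 and Corollary~2.3]{Popa-06}, the following conditions are equivalent, and they define $\cQ\prec_{\cM}\cD$.
See \cite[Theorem~4.3]{HI-17} for a treatment without separability assumptions.
\begin{enumerate}
\item[(a)] There are nonzero projections $e\in\cQ$ and $f\in\cD$, a normal unital $*$-homomorphism $\phi\colon e\cQ e\to f\cD f$, and a nonzero partial isometry $v\in e\cM f$ with $xv=v\phi(x)$ for all $x\in e\cQ e$.
\item[(b)] The algebra $\cQ'\cap p\langle\cM,e_{\cD}\rangle p$ contains a nonzero projection of finite trace.
\item[(c)] No net of unitaries of $\cQ$ escapes $\cD$.
\end{enumerate}
We record a standard consequence.

\begin{lemma}\label{lem net}
Suppose that $\cQ\not\prec_{\cM}\cB$ and $\cQ\not\prec_{\cM}\cC$.
For every matrix subalgebra $\cF\subseteq\cQ$, some net of unitaries of $\cF'\cap\cQ$ escapes both $\cB$ and $\cC$.
\end{lemma}

\begin{proof}
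Suppose not, and put $\cQ_0=\cF'\cap\cQ$.
The diagonal copy of $\cQ_0$ in $\cM\oplus\cM$ satisfies (c) with respect to $\cB\oplus\cC$.
One component of the partial isometry in (a) is nonzero, so $\cQ_0\prec_{\cM}\cD$ for $\cD=\cB$ or $\cD=\cC$.
Let $e,f,\phi,v$ witness this, and let $(e_{ij})$ be matrix units for $\cF$.
Choose $j$ with $w=e_{1j}v\ne0$.
The map $x\mapsto xe_{11}$ identifies $e\cQ_0e$ with $ee_{11}\cQ ee_{11}$, and $xe_{11}w=w\phi(x)$.
The polar part of $w$ then gives $\cQ\prec_{\cM}\cD$, a contradiction.
\end{proof}

Now fix a quasi-regular subalgebra $\cB\subseteq\cM$ and put $\cC=\cB'\cap\cM$.
Let $\cS_k$ consist of those $y\in\cM$ with $\|y\|\leqslant k$ for which each of $\cB y$ and $\cB y^*$ is contained in a set of the form $\sum_{j=1}^kx_j\cB$ with $x_j\in\cM$.
If $\cB y\subseteq\sum_ix_i\cB$ and $\cB y'\subseteq\sum_jx_j'\cB$, then $\cB yy'\subseteq\sum_{i,j}x_ix_j'\cB$.
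The union of the $\cS_k$ is the quasi-normalizer, so $(\cS_k)$ is a filtration.

For $y\in\cS_k$, let $q_y$ be the projection of $L^2(\cM)$ onto the closed span of $\cB y\cB$.
It belongs to $\cB'\cap\langle\cM,e_{\cB}\rangle$.
If $\cB y\subseteq\sum_{j=1}^kx_j\cB$, then $q_y$ is dominated by the range projection of the row $(x_1e_{\cB},\ldots,x_ke_{\cB})$.
Let $W$ be the polar part of this row.
The column $V=W^*q_y$ has entries in $\langle\cM,e_{\cB}\rangle$ and satisfies
\begin{equation}\label{eq V}
V^*V=q_y,\qquad VV^*\leqslant1_k\otimes e_{\cB}.
\end{equation}
In particular, $\Tr(q_y)\leqslant k$.

Let $\Pi$ be the orthogonal projection of $L^2(\langle\cM,e_{\cB}\rangle,\Tr)$ onto the subspace of vectors commuting with $\cB$.
For $x,y\in\cM$, define
\begin{equation*}
\rho(x,y)=\Pi(xe_{\cB}y^*).
\end{equation*}
The map $\rho$ is sesquilinear, and
\begin{equation}\label{eq rho}
\rho(x,y)^*=\rho(y,x),\qquad \|\rho(x,y)\|_{2,\Tr}\leqslant\|x\|\,\|y\|_2.
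\end{equation}
It controls all the heights.
Indeed, for $s=s^*\in\cM$ and $y\in\cS_k$, we have $|\tau(sy)|\leqslant k\|q_y(s)\|_2$.
Since $\Pi(q_y)=q_y$, we also have
\begin{equation*}
\|q_y(s)\|_2^2=\Tr(q_yse_{\cB}s)=\langle\rho(s,s),q_y\rangle
\leqslant\sqrt k\,\|\rho(s,s)\|_{2,\Tr}.
\end{equation*}
Therefore
\begin{equation}\label{eq height}
h_k(s)^2\leqslant k^{5/2}\,\|\rho(s,s)\|_{2,\Tr}.
\end{equation}
The next lemma explains the two alternatives in Theorem~\ref{thm dichotomy}.

\begin{lemma}\label{lem central}
Let $(x_i)$ be a net of contractions in $\cM$.
\begin{enumerate}
\item[$(1)$] If $(x_i)$ escapes $\cB$, then $\rho(x_i,x_i)\to0$ weakly.
\item[$(2)$] If $(x_i)$ escapes $\cC$, then $\|\rho(x_i,y)\|_{2,\Tr}\to0$ for every $y\in\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b\in\cM$, we have
\begin{equation*}
\Tr(x_ie_{\cB}x_i^*\,ae_{\cB}b)=\tau\bigl(E_{\cB}(bx_i)E_{\cB}(x_i^*a)\bigr).
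\end{equation*}
If $(x_i)$ escapes $\cB$, this tends to $0$.
The net $(x_ie_{\cB}x_i^*)$ is bounded in $\|\cdot\|_{2,\Tr}$, so it tends weakly to $0$.
Applying $\Pi$ proves $(1)$.

For $(2)$, by \eqref{eq rho} and quasi-regularity we may assume that $y\in\cS_k$.
Take $V$ as in \eqref{eq V}.
Since $q_y$ commutes with $\cB$, the formula
\begin{equation*}
VbV^*=\pi(b)(1_k\otimes e_{\cB})\qquad(b\in\cB)
\end{equation*}
defines a $*$-homomorphism $\pi\colon\cB\to M_k(\cB)$ with $Vb=\pi(b)V$.
Put $e=\pi(1)$.
For a row $\xi\in M_{1,k}(\cM)e$, we have
\begin{equation*}
\|\xi V\|_{2,\Tr}^2=\sum_{j=1}^k\Tr(\xi_je_{\cB}\xi_j^*)=\sum_{j=1}^k\|\xi_j\|_2^2,
\qquad b(\xi V)b'=(b\xi\pi(b'))V.
\end{equation*}
Hence $\xi\mapsto\xi V$ identifies $M_{1,k}(L^2(\cM))e$ with a closed $\cB$-$\cB$-subbimodule of $L^2(\langle\cM,e_{\cB}\rangle)$.
Under this identification, $\Pi$ restricts to the orthogonal projection $P_{\cK}$ onto
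\begin{equation*}
\cK=\{\xi\in M_{1,k}(L^2(\cM))e\colon b\xi=\xi\pi(b)\text{ for all }b\in\cB\}.
\end{equation*}
The entries of $Vye_{\cB}$ lie in $\cB e_{\cB}$, so $Vye_{\cB}=\beta e_{\cB}$ for a column $\beta\in eM_{k,1}(\cB)$.
As $q_yye_{\cB}=ye_{\cB}$, we get $ye_{\cB}=V^*\beta e_{\cB}$ and thus $e_{\cB}y^*=\beta^*V$.
It follows that
\begin{equation}\label{eq transfer}
\|\rho(x,y)\|_{2,\Tr}=\|P_{\cK}(x\beta^*)\|_2\qquad(x\in\cM).
\end{equation}

We next compute $P_{\cK}$.
The polar part of a vector in $\cK$ again belongs to $\cK$.
If $w\in\cK$ is a partial isometry, then $ww^*\in\cC$ and $w^*w$ commutes with $\pi(\cB)$.
Choose a maximal family $(w_l)$ of nonzero partial isometries in $\cK$ whose initial projections $w_l^*w_l\in M_k(\cM)$ are mutually orthogonal, and let $f=\sum_lw_l^*w_l$.
Then
\begin{equation}\label{eq summable}
\sum_l\tau(w_lw_l^*)\leqslant k.
\end{equation}
For $\xi\in\cK$, the vector $\xi(e-f)$ lies in $\cK$, so it vanishes by maximality.
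Thus $\xi=\sum_l(\xi w_l^*)w_l$.
Each $\xi w_l^*\in L^2(\cM)$ commutes with $\cB$ and therefore lies in $L^2(\cC)$.
This shows that $\cK$ is the orthogonal direct sum of the spaces $L^2(\cC)w_l$.
Since $w_lw_l^*$ is a projection in $\cC$, the projection onto $L^2(\cC)w_l$ is $z\mapsto E_{\cC}(zw_l^*)w_l$.
By \eqref{eq transfer},
\begin{equation*}
\|\rho(x_i,y)\|_{2,\Tr}^2=\sum_l\|E_{\cC}(x_i\beta^*w_l^*)\|_2^2.
\end{equation*}
Each $\beta^*w_l^*$ belongs to $\cM$, so each term tends to $0$ when $(x_i)$ escapes $\cC$.
The $l$th term is at most $\|\beta\|^2\tau(w_lw_l^*)$.
By \eqref{eq summable}, the tails of the sum are small uniformly in $i$, and $(2)$ follows.
\end{proof}

\begin{lemma}\label{lem quasi}
Let $\cQ\subseteq p\cM p$ be of type $\mathrm{II}_1$.
If $\cQ\not\prec_{\cM}\cB$ and $\cQ\not\prec_{\cM}\cC$, then $\cQ$ is spread.
\end{lemma}

\begin{proof}
Fix a matrix subalgebra $\cF\subseteq\cQ$ and an integer $K\geqslant1$.
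We construct mutually commuting Pauli pairs $(t_j,r_j)_{j=1}^K$ in $\cF'\cap\cQ$ such that the symmetries $c_j=r_1\cdots r_{j-1}t_j$ satisfy, whenever $i<j$,
\begin{equation}\label{eq almost}
\|\rho(c_j,c_i)\|_{2,\Tr}\leqslant K^{-2},\qquad
|\langle\rho(c_j,c_j),\rho(c_i,c_i)\rangle|\leqslant K^{-2}.
\end{equation}
Suppose that the first $j-1$ pairs have been chosen.
Together with $\cF$ they generate a matrix subalgebra $\cF_0$.
The algebra $\cF_0'\cap\cQ$ is of type $\mathrm{II}_1$, so it contains $2\times2$ matrix units with $e_{11}+e_{22}=p$.
Let $\cF_1$ be generated by $\cF_0$ and these matrix units.
By Lemma~\ref{lem net}, there is a net $(v_\alpha)$ of unitaries of $\cF_1'\cap\cQ$ escaping $\cB$ and $\cC$.
Put
\begin{equation*}
r_j=e_{11}-e_{22},\qquad t^{(\alpha)}=e_{12}v_\alpha+e_{21}v_\alpha^*.
\end{equation*}
Each $(t^{(\alpha)},r_j)$ is a Pauli pair in $\cF_0'\cap\cQ$, and the net $(r_1\cdots r_{j-1}t^{(\alpha)})$ escapes $\cB$ and $\cC$.
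By Lemma~\ref{lem central}, the choice $t_j=t^{(\alpha)}$ satisfies \eqref{eq almost} for $\alpha$ large enough.

The symmetries $c_j$ anticommute with each other and with $r=r_1\cdots r_K$.
Hence
\begin{equation*}
s=\frac1{\sqrt K}\sum_{j=1}^Kc_j
\end{equation*}
is a symmetry, and $(s,r)$ is a Pauli pair in $\cF'\cap\cQ$.
By \eqref{eq rho} and \eqref{eq almost},
\begin{equation*}
\Bigl\|\sum_j\rho(c_j,c_j)\Bigr\|_{2,\Tr}^2\leqslant K+1,\qquad
\Bigl\|\sum_{i\ne j}\rho(c_i,c_j)\Bigr\|_{2,\Tr}\leqslant1.
\end{equation*}
Thus $\|\rho(s,s)\|_{2,\Tr}\leqslant3K^{-1/2}$, and \eqref{eq height} gives $h_k(s)^2\leqslant3k^{5/2}K^{-1/2}$.
For fixed $k$, this is arbitrarily small when $K$ is large.
\end{proof}

\subsection{Unimodular groups}

Let $G$ be a unimodular locally compact group and let $\tau$ be the Plancherel trace on $\cL(G)$; see \cite[Section~VII.3]{Takesaki}.
The map $\lambda(f)\mapsto f$, for $f\in C_c(G)$, extends to a unitary $x\mapsto\widehat x$ from $L^2(\cL(G),\tau)$ onto $L^2(G)$.
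If $x\in L^1(\cL(G))\cap L^2(\cL(G))$, then $|\tau(x\lambda(f)^*)|\leqslant\tau(|x|)\|f\|_{L^1(G)}$, so $\|\widehat x\|_{L^\infty(G)}\leqslant\tau(|x|)$.
By Young's inequality and unimodularity, the sets
\begin{equation*}
\cS_k=\{\lambda(f)\colon f\in C_c(G),\ \|f\|_{L^1(G)}\leqslant k,\ \|f\|_{L^{4/3}(G)}\leqslant k\}
\end{equation*}
form a filtration of $\cL(G)$.
The random sign argument of \cite[Lemma~2.1]{Ma-26} applies to this filtration.

\begin{lemma}\label{lem group}
If $p\in\cL(G)$ is a projection with $\tau(p)=1$, then every type $\mathrm{II}_1$ subalgebra $\cQ\subseteq p\cL(G)p$ is spread.
\end{lemma}

\begin{proof}
Given a matrix subalgebra $\cF\subseteq\cQ$ and $K\geqslant1$, choose a matrix subalgebra $M_2(\mathbb C)\otimes M_K(\mathbb C)$ of $\cF'\cap\cQ$.
Let $d_j=(e_{11}-e_{22})\otimes e_{jj}$ and $r=(e_{12}+e_{21})\otimes1$.
For any signs $\varepsilon_j$, the element $s=\sum_j\varepsilon_jd_j$ forms a Pauli pair with $r$.
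Since $\tau(|d_j|)=\|d_j\|_2^2=1/K$, the function $\mu=\sum_j|\widehat{d_j}|^2$ satisfies $\mu\leqslant1/K$ and $\int_G\mu=1$.
Averaging over the signs and using Khintchine's inequality, we obtain
\begin{equation*}
\mathbb E\,\|\widehat s\|_{L^4(G)}^4\leqslant3\int_G\mu^2\leqslant\frac3K.
\end{equation*}
By H\"older's inequality, some choice of signs gives $h_k(s)\leqslant k(3/K)^{1/4}$.
\end{proof}

\subsection{Permuting symmetries}

We return to an arbitrary semifinite algebra $(\cM,\tau)$ with a filtration, and a projection $p$ with $0<\tau(p)\leqslant1$.

\begin{lemma}\label{lem shift}
If $\cQ\subseteq p\cM p$ is spread, then $\cQ$ contains mutually commuting Pauli pairs $(s_n,r_n)_{n\geqslant1}$ such that
\begin{equation*}
\lim_{n\to\infty}\ \sup_{m>n}|\tau(s_mxs_nx^*)|=0\qquad(x\in\cM).
\end{equation*}
\end{lemma}

\begin{proof}
Put $k_0=1$.
At step $n$, choose a Pauli pair $(s_n,r_n)$ commuting with the earlier pairs such that $h_{nk_{n-1}}(s_n)<2^{-n}$.
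Then choose $k_n\geqslant k_{n-1}$ and $y_n\in\cS_{k_n}$ with $\|s_n-y_n\|_2<2^{-n}$.

Let $a\in\cS_l$ be a contraction, and let $m>n\geqslant l^2$.
Then $ay_na^*\in\cS_{l^2k_n}\subseteq\cS_{mk_{m-1}}$.
As $\|s_m\|_2\leqslant1$, we get
\begin{equation*}
|\tau(s_mas_na^*)|\leqslant\|s_n-y_n\|_2+h_{mk_{m-1}}(s_m)\leqslant2^{1-n}.
\end{equation*}
For any contraction $x\in\cM$,
\begin{equation*}
|\tau(s_mxs_nx^*)-\tau(s_mas_na^*)|\leqslant2\|(x-a)p\|_2.
\end{equation*}
By Kaplansky's density theorem, a suitable contraction $a\in\bigcup_l\cS_l$ makes the right side as small as we wish.
\end{proof}

We use the following property of a tracial von Neumann algebra $\cP$.
\begin{enumerate}
\item[(S)] Consider countably many $*$-polynomial equations in one unknown, with coefficients in $\cP$.
If every finite subfamily has a solution in the unit ball of $\cP$, then so does the whole family.
\end{enumerate}
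This is a special case of countable quantifier-free saturation.
Every ultraproduct of tracial von Neumann algebras along $\omega$ is countably saturated \cite[Proposition~4.11]{FHS-14}, and so has (S).

\begin{proposition}\label{prop saturated}
Let $\cP$ be a tracial von Neumann algebra with {\rm(S)}.
Let $\cN\subseteq\cP$ be a von Neumann subalgebra such that $L^2(\cP)$ is generated by fewer than $\mathfrak c$ vectors as a right $\cN$-module.
Then no embedding $\theta\colon\cN\to p\cM p$ has spread image.
\end{proposition}

\begin{proof}
Suppose that $\theta(\cN)$ is spread.
Let $(s_n,r_n)$ be Pauli pairs in $\cN$ whose images under $\theta$ are those given by Lemma~\ref{lem shift}.
For $A\subseteq\mathbb N$, let $\sigma_A$ be the permutation that exchanges $2n-1$ and $2n$ for each $n\in A$ and fixes all other integers.
The first $2m$ pairs generate $M_2(\mathbb C)^{\otimes2m}$, and every permutation of the tensor factors of this algebra is inner.
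By (S), there is a unitary $u_A\in\cP$ with
\begin{equation*}
u_As_n=s_{\sigma_A(n)}u_A\qquad(n\geqslant1).
\end{equation*}

Suppose that the symmetric difference $A\mathbin\triangle A'$ is infinite, and put $x=E_{\cN}(u_A^*u_{A'})$.
For $n\in A\mathbin\triangle A'$, we have $xs_{2n-1}=s_{2n}x$, and hence
\begin{equation*}
\|\theta(x)\|_2^2=\tau\bigl(\theta(s_{2n})\theta(x)\theta(s_{2n-1})\theta(x)^*\bigr).
\end{equation*}
The right side tends to $0$, so $x=0$.
There are $\mathfrak c$ subsets of $\mathbb N$ with pairwise infinite symmetric differences.
They give $\mathfrak c$ mutually orthogonal nonzero right $\cN$-submodules $u_AL^2(\cN)$ of $L^2(\cP)$.
A single vector is orthogonal to all but countably many of these.
A set of fewer than $\mathfrak c$ vectors is therefore orthogonal to one of them, and so is the submodule that it generates.
This contradicts the hypothesis on $\cN$.
\end{proof}

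\begin{proof}[Proof of Theorem~\ref{thm dichotomy}]
We first check that $\cN$ is of type $\mathrm{II}_1$.
Otherwise $\cN$ is finite-dimensional, and the Hilbert space $L^2(\cP)$ has dimension less than $\mathfrak c$.
Then Proposition~\ref{prop saturated} applies to a copy of $\cR$ in $\cP$.
This contradicts Lemma~\ref{lem group}, because $\cR$ is the von Neumann algebra of a discrete group.

If neither alternative in the theorem holds, then $\theta(\cN)$ is spread by Lemma~\ref{lem quasi}.
Proposition~\ref{prop saturated} excludes this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lc}]
Suppose that $\theta\colon\cN\to p\cL(G)p$ is an embedding and that $E$ is a normal conditional expectation onto its image.
We reduce to Lemma~\ref{lem group} by passing to the continuous core.
For the standard facts about weights and crossed products used here, see \cite[Chapters~VII, VIII, X, and~XII]{Takesaki}.

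Composing $E$ with the trace of $\theta(\cN)$ gives a normal state $\varphi$ which is invariant under conjugation by the unitaries of $\theta(\cN)$.
Its support commutes with $\theta(\cN)$.
As $\cN$ is a factor, we may cut $\theta$ by this support.
Thus we may assume that $\varphi$ is faithful on $p\cL(G)p$ and that $\theta(\cN)$ lies in its centralizer.
Add to $\varphi$ a faithful normal semifinite weight on $(1-p)\cL(G)(1-p)$, and let $\widetilde{\cM}$ be the crossed product of $\cL(G)$ by the modular group of the resulting weight.
Then
\begin{equation*}
p\widetilde{\cM}p=p\cL(G)p\rtimes_{\sigma^\varphi}\mathbb R.
\end{equation*}
The copy of $\cL(\mathbb R)$ in this corner commutes with $\theta(\cN)$.
Since $\varphi$ is a state, the canonical trace of the core is semifinite on this copy.
Cutting by one of its projections, we obtain an embedding of $\cN$ into $q\widetilde{\cM}q$ for a nonzero finite projection $q$.

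Up to isomorphism, the core does not depend on the weight.
The modular group of the Plancherel weight is $\lambda_g\mapsto\delta(g)^{it}\lambda_g$, where $\delta$ is the modular function of $G$.
After a Fourier transform in the variable $t$, the corresponding core is generated on $L^2(G)\otimes L^2(\mathbb R)$ by $1\otimes L^\infty(\mathbb R)$ and the unitaries $\lambda_g\otimes U_g$, where $U_g$ is translation by $\log\delta(g)$.
Hence $\widetilde{\cM}\cong L^\infty(\mathbb R)\rtimes G$ for this translation action.
Now let $g\in G$ act on the additive group $\mathbb R$ by multiplication by $\delta(g)^{\pm1}$, with the sign chosen so that $H=\mathbb R\rtimes G$ is unimodular.
Then $\cL(H)\cong L^\infty(\widehat{\mathbb R})\rtimes G$.
On each half-line of $\widehat{\mathbb R}$, the map $\xi\mapsto\pm\log|\xi|$ turns the dilation action into the translation action above.
So $\widetilde{\cM}$ is isomorphic to a direct summand of $\cL(H)$.

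We may therefore regard $q$ as a finite projection of $\cL(H)$.
The Plancherel trace is semifinite on the finite algebra $q\cL(H)q$, so it is finite on some nonzero central projection $q_0$ of that algebra.
Rescale the Haar measure of $H$ so that $\tau(q_0)=1$.
The type $\mathrm{II}_1$ factor $\cN$ embeds into $q_0\cL(H)q_0$, and its image is spread by Lemma~\ref{lem group}.
This contradicts Proposition~\ref{prop saturated}.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor constructions}]
$(1)$ By bimodularity, traciality, and density of the algebraic tensor product, a bounded net $(v_i)$ in $\cD_1\ovt\cD_2$ escapes $1\otimes\cD_2$ if and only if
\begin{equation}\label{eq slice}
\|(\tau\otimes\id)(v_i(a\otimes1))\|_2\to0\qquad(a\in\cD_1).
\end{equation}
It suffices to check this for $a$ in a set with $\|\cdot\|_2$-dense span.
The symmetric criterion holds for $\cD_1\otimes1$.

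Embed $\cD_1$ into the factor $\widetilde{\cD}_1=\cD_1*\cL(\mathbb F_2)$.
For $a\in\widetilde{\cD}_1$, the expression in \eqref{eq slice} is unchanged when $a$ is replaced by $E_{\cD_1}(a)$.
The criterion for the other leg involves only elements of $\cD_2$.
So a net in $\cM$ which escapes a leg of $\cM$ also escapes the corresponding leg of $\widetilde{\cD}_1\ovt\cD_2$.
In the latter algebra, $\widetilde{\cD}_1\otimes1$ is regular and has relative commutant $1\otimes\cD_2$.
Theorem~\ref{thm dichotomy} now gives $(1)$.

$(2)$ Let $(u_g)_{g\in G}$ be the canonical unitaries of $\cM$.
As in \cite{PV-10}, we use the trace-preserving embedding
\begin{equation*}
\Delta\colon\cM\to\cM\ovt\cL(G),\qquad\Delta(bu_g)=bu_g\otimes\lambda_g.
\end{equation*}
Suppose that a net $(v_i)$ of unitaries of $\cN$ escapes $\cB$.
For $b\in\cB$ and $g\in G$, we have
\begin{align*}
(\id\otimes\tau)\bigl(\Delta(v_i)(1\otimes\lambda_g^*)\bigr)&=E_{\cB}(v_iu_g^*)u_g,\\
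(\tau\otimes\id)\bigl(\Delta(v_i)(u_g^*b\otimes1)\bigr)&=\tau\bigl(E_{\cB}(v_iu_g^*)b\bigr)\lambda_g.
\end{align*}
Both tend to $0$ in $\|\cdot\|_2$.
Thus $(\Delta(v_i))$ escapes both legs, contrary to $(1)$.

$(3)$ Suppose that $\cM=L^\infty(\mathbb G)$, with tracial Haar state $\tau$ and comultiplication $\Delta$.
By the Peter--Weyl theorem \cite{Woronowicz}, $L^2(\cM)$ is the orthogonal sum of finite-dimensional coefficient spaces $C_\alpha\subseteq\cM$ with $\Delta(C_\alpha)\subseteq C_\alpha\otimes C_\alpha$.
For $a\in C_\alpha$, the elements
\begin{equation*}
(\id\otimes\tau)\bigl(\Delta(x)(1\otimes a^*)\bigr),\qquad
(\tau\otimes\id)\bigl(\Delta(x)(a^*\otimes1)\bigr)
\end{equation*}
are therefore linear functions of the orthogonal projection of $x$ onto $C_\alpha$.
Since $\cN$ is diffuse, it contains unitaries $v_n$ tending weakly to $0$.
Then $(\Delta(v_n))$ escapes both legs of $\cM\ovt\cM$, again contrary to $(1)$.
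\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor normal}]
Let $\cB\subseteq\cN$ be quasi-regular and put $\cC=\cB'\cap\cN$.
Finite index means that $\Tr(1)<\infty$ in $\langle\cN,e_{\cB}\rangle$.
With $J$ the canonical conjugation of $L^2(\cN)$, we have $\cN'\cap\langle\cN,e_{\cB}\rangle=J\cC J$.
Theorem~\ref{thm dichotomy}, applied to the identity map, gives $\cN\prec_{\cN}\cB$ or $\cN\prec_{\cN}\cC$.
If $\cC=\mathbb C1$, only the first is possible, and condition (b) gives $\Tr(1)<\infty$.

Suppose now that $\cB$ is regular.
Then $\cC$ is regular too.
We claim that a regular subalgebra $\cD\subseteq\cN$ with $\cD\prec_{\cN}\mathbb C1$ is finite-dimensional.
Indeed, $\cD$ is not diffuse, so $\cD z$ is a full matrix algebra for some minimal central projection $z$.
The conjugates of $z$ under the normalizer of $\cD$ are minimal central projections of equal trace, so they are finite in number.
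Their sum is central in $\cN$ and hence equals $1$.
This proves the claim.

By \cite[Lemma~3.5]{Vaes-08}, the relation $\cD_1\prec_{\cN}\cD_2$ implies $\cD_2'\cap\cN\prec_{\cN}\cD_1'\cap\cN$.
If $\cN\prec_{\cN}\cC$, then $\cC'\cap\cN\prec_{\cN}\mathbb C1$.
The same then holds for the subalgebra $\cB$ of $\cC'\cap\cN$, so $\cB$ is finite-dimensional.

If $\cN\prec_{\cN}\cB$, the same reasoning shows that $\cC$ is finite-dimensional.
By (b), there is a nonzero projection $q\in J\cC J$ of finite trace.
For a unitary $u$ normalizing $\cB$, conjugation by $JuJ$ fixes $\cN$ pointwise and sends $e_{\cB}$ to $u^*e_{\cB}u$, so it preserves $\Tr$.
The supremum of all these conjugates of $q$ is central in $J\cN J$, and therefore equals $1$.
Finitely many of them already have supremum $1$, since $\cC$ is finite-dimensional.
Thus $\Tr(1)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor commutant}]
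Let $z$ be the central projection supporting the type $\mathrm{II}_1$ part of $\cQ'\cap\cP$, and suppose that $z\ne0$.
The algebra $\cP_0=(\cQ'\cap\cP)z$ has (S).
To see this, add to a given system the equation $u=zu$ and the equations saying that the unknown $u$ commutes with a countable self-adjoint generating set of $\cQ$.
An embedding of $\cQ'\cap\cP$ into $\cL(G)$ would restrict to an embedding of $\cP_0$ into a corner.
After rescaling the Haar measure, its image would be spread by Lemma~\ref{lem group}.
This contradicts Proposition~\ref{prop saturated} for the inclusion $\cP_0\subseteq\cP_0$.

Conversely, a tracial algebra of type $\mathrm I$ has the form $\bigoplus_nM_n(\mathbb C)\otimes\mathcal A_n$, with each $\mathcal A_n$ abelian.
By Maharam's theorem \cite{Maharam}, every abelian tracial von Neumann algebra embeds into $L^\infty(\{0,1\}^\kappa)=\cL(\bigoplus_\kappa\mathbb Z/2\mathbb Z)$ for all sufficiently large cardinals $\kappa$.
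Choose $\kappa$ large enough for all the $\mathcal A_n$ that occur.
Choose a partition of $1$ in $\cR$ into nonzero projections $z_n$, one for each summand, and a unital copy of $M_n(\mathbb C)$ in each $z_n\cR z_n$.
This gives an embedding into $\cR\ovt\cL(\bigoplus_\kappa\mathbb Z/2\mathbb Z)$, which is the von Neumann algebra of a discrete group.

Finally, by \cite{McDuff-70}, the central sequence algebra of a separable type $\mathrm{II}_1$ factor is of type $\mathrm{II}_1$ when the factor is McDuff, and is abelian otherwise.
\end{proof}

\end{document}
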